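# Bulk Plasmons in Metal Bodies of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying bulk plasmons of a smooth metal body of any shape and of linear size $L$, for a general short-ranged, absorbing, non-local conductivity. Their frequencies follow from the bulk dispersion relation with $q^2=\Lambda+d_b\oint(\Delta u)^2dS+O(L^{-4})$. Here $\Lambda$ and $u$ solve the clamped buckling problem in the body, and $d_b$ is the complex length introduced by Heinonen and Kohn for a film. There are no other modes in this frequency range. For a film we obtain the dispersion at finite parallel wavevector $p$, with an error bound that is uniform as $p\to0$. The oscillator strengths in a bounded body are calculated and are $O(L^{-4})$.

---

Bulk plasmons confined to metal particles a few nanometers across are now observed by electron energy-loss spectroscopy [1]. In an unbounded metal their frequencies are

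$$\omega(q)=\omega_p\left[1+\alpha q^2/k_F^2+O(q^4)\right],\tag{1}$$

with $\alpha$ complex. A surface selects discrete values of $q^2$. Heinonen and Kohn [2] found these values for a film of thickness $L$, with fields depending only on the normal coordinate:

$$q=n\pi/\overline L,\qquad \overline L=L-2d_b.\tag{2}$$

The microscopic structure of the surface enters only through the complex length $d_b$. They left open the case of a finite wavevector $p$ along the film. We show here that the same length controls that case, and also a body of any smooth shape. The equation to be quantized turns out to be of fourth order.

Explicit results on confined bulk plasmons have mostly required a separable geometry. The hard-wall hydrodynamic model has been solved for films and spheres [1,3,4]. Films have been treated from first principles [5], and slowly varying density profiles semiclassically [6]. For general shapes, the asymptotic theories of Refs. [7–9] concern surface plasmons or frequencies below $\omega_p$. Lee, Ruiz and Yu [10] proved that the hydrodynamic spectrum of a general body is discrete, and noted that this model is a fourth-order singular perturbation of electrostatics. To our knowledge, the counterpart of Eq. (2) for a general body has not been found, even with a hard wall.

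We take the range of the conductivity as the unit of length and write $\beta=2\alpha/k_F^2$. Let the body $\Omega$ have a fixed smooth shape and size $L\gg1$. Its *buckling problem* is

$$\Delta^2u+\Lambda\Delta u=0\ \text{ in }\Omega,\qquad u=\partial_\nu u=0\ \text{ on }\partial\Omega,\tag{3}$$

where $\nu$ is the outward normal. On the wall of a cavity, $u=0$ is replaced by the conditions that $u$ be constant and that $\oint\partial_\nu\Delta u\,dS=0$. We take the eigenfunctions real, with $\int\nabla u_m\cdot\nabla u_n=\delta_{mn}$. Within a degenerate level we choose them to diagonalize $\oint\Delta u_m\Delta u_n\,dS$. Under assumptions (A)–(D) below, we prove three results.

**(I)** Fix $M>0$, different from all the numbers $\Lambda_nL^2$. For large $L$, the modes with $|q|^2L^2<M$, counted with multiplicity, correspond one-to-one to the eigenvalues with $\Lambda_nL^2<M$. Their frequencies are $\omega(q_n)$, where

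$$q_n^2=\Lambda_n+d_b\,\mu_n+O(L^{-4}),\qquad \mu_n=\oint_{\partial\Omega}(\Delta u_n)^2\,dS.\tag{4}$$

The two explicit terms scale as $L^{-2}$ and $L^{-3}$.

**(II)** For a film, put $k^2=q^2-p^2$ and $a=\overline L/2$. In the range $0<pL\le M$, $|q|L\le M$, the modes with even and odd potential are exactly the roots of, respectively,

$$\frac{k\sin ka\cosh pa+p\cos ka\sinh pa}{q^2a}=O(L^{-2}),\tag{5}$$

$$\frac{(p/k)\sin ka\cosh pa-(\sinh pa+\beta q^2\cosh pa)\cos ka}{q^2a^2\,(pL+L^{-2})}=O(L^{-2}).\tag{6}$$

The remainders are analytic in $q^2$, and their bounds are uniform in $p$.

**(III)** Let $\Lambda_n$ be simple. Let $\Phi_n$ be harmonic outside $\Omega$, with $\partial_\nu\Phi_n=\partial_\nu\Delta u_n$ on the surface and $\Phi_n=\mathbf m_n\cdot\mathbf r/r^3+O(r^{-3})$ at infinity. For a uniform field along the unit vector $\mathbf e$, the oscillator strength of the mode per electron is

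$$F_n=(4\pi\beta\,\mathbf m_n\cdot\mathbf e)^2/|\Omega|+o(L^{-4}).\tag{7}$$

The explicit term scales as $L^{-4}$.

To derive these results we first specify the model. As in Ref. [2], retardation is neglected and the time dependence is $e^{-i\omega t}$. Let $\hat\epsilon=1+K$, where $K=4\pi i\sigma/\omega$ and $\sigma$ is the non-local conductivity tensor. A mode is a nonzero solution of

$$\nabla\cdot\hat\epsilon(\omega)\nabla\phi=0\tag{8}$$

in the space $V$ of potentials that vanish at infinity and have a square-integrable gradient. From here on, $t(\mathbf r)$ denotes the signed distance from the surface, positive inside. We assume the following.

**(A)** The kernel $K(\mathbf r,\mathbf r';\omega)$ is analytic in $\omega$ near $\omega_p$, and bounded and Lipschitz in $\mathbf r,\mathbf r'$, all uniformly in $L$. It is reciprocal, $K(\mathbf r,\mathbf r')=K(\mathbf r',\mathbf r)^T$. It vanishes if $|\mathbf r-\mathbf r'|>1$ or $t(\mathbf r)<-1$.

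**(B)** For $t(\mathbf r)>1$ it equals a fixed isotropic kernel $K_b(\mathbf r-\mathbf r')$. The bulk longitudinal and transverse dielectric functions obey $\epsilon_{L,T}(0,\omega)=\epsilon(\omega)\equiv1-\omega_p^2/\omega^2$. The bulk absorbs: $k^{-2}\,\mathrm{Im}\,\epsilon_{L,T}(k,\omega_p)>0$ for all real $k$, including the limit $k\to0$.

**(C)** There is a flat-surface kernel $K_s$ that obeys (A) and (B) with $t=z$ and is invariant under translations and rotations of the $xy$ plane. Within any fixed distance of a surface point, $K$ differs by $O(1/L)$ from $K_s$ placed on the tangent plane, uniformly in the point. Each face of the film has exactly the kernel $K_s$.

**(D)** The flat surface has no undamped mode at $\omega_p$. That is, it has no nonzero solution $\phi(z)e^{ipx}$ with real $p\neq0$ and $\phi\in H^1(\mathbb R)$, and no nonzero bounded normal field $E(z)$ with $\hat\epsilon E=0$.

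Spill-out and surface absorption are thus allowed. We verify (D) for an explicit class of kernels below.

Equation (1) is the root of $\epsilon_L(q,\omega)=0$. Hence $\epsilon_L(k,\omega_p)=-\beta k^2+O(k^4)$ with $\mathrm{Im}\,\beta<0$, and $q^2$ is an analytic coordinate for $\omega$ near $\omega_p$. Since $\epsilon_{L,T}\to1$ at large $k$, (B) gives, for some $\theta$ slightly below $\pi/2$,

$$\mathrm{Re}\left[e^{-i\theta}\epsilon_{L,T}(k,\omega_p)\right]\ge c\,k^2/(1+k^2).\tag{9}$$

Throughout, $c$ and $C$ denote positive constants independent of $L$.

We begin with the flat surface at $\omega_p$. Let $T$ be the operator $\hat\epsilon$ acting on normal fields $E(z)$. Choose $\kappa>0$ so small that the double zero at the origin is the only zero of $\epsilon_L$ in $|\mathrm{Im}\,k|\le2\kappa<1$. On the space $e^{\kappa z}L^2(-1,\infty)$, $T$ is a compact perturbation of a Wiener–Hopf operator. Such an operator is Fredholm when its symbol does not vanish, and its index is minus the winding number of the symbol [11]. By Eq. (9), $\epsilon_L(1+k^2)/k^2$ does not wind. The index is therefore that of the symbol $k^2/(1+k^2)$ on this space, namely $1$.

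Take a solution of $TE=0$, cut it off near the surface, and move its Fourier contour across the double zero. This gives $E=A+Bz+O(e^{-\kappa z})$. By (D), $B\neq0$ unless $E=0$. So the kernel of $T$ is one-dimensional and $T$ is onto. The kernel is spanned by

$$\widetilde E(z)=z-d_b+O(e^{-\kappa z}),\qquad \widetilde E=0\ \text{ for }z<-1.\tag{10}$$

This is the definition of $d_b$ in Ref. [2]. Because $\widetilde E=-K_s\widetilde E$, the function $\widetilde E$ is Lipschitz, and the derivative of the remainder is also $O(e^{-\kappa z})$.

For the body we rescale lengths by $L$, so that $\Omega$ is fixed and the kernel has range $h=1/L$. We put $\lambda=(qL)^2$, which stays bounded, so that $\omega-\omega_p=O(h^2)$. Equation (8) says that the symmetric bilinear form

$$Q_\lambda(\phi,\psi)=h^{-2}\int\nabla\psi\cdot\hat\epsilon(\omega)\nabla\phi\tag{11}$$

vanishes for all $\psi\in V$. We write $\|\cdot\|$ for the $L^2$ norm and introduce a second norm, $\|\mathbf E\|_h^2=\int\rho_h[\mathbf E]$, with density

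$$\rho_h[\mathbf E](\mathbf r)=h^{-2}\,1_{\Omega^c}|\mathbf E(\mathbf r)|^2+h^{-5}\int_{|\mathbf y|<h}|\mathbf E(\mathbf r+\mathbf y)-\mathbf E(\mathbf r)|^2\,d\mathbf y.\tag{12}$$

For a potential, $\|\phi\|_h$ means $\|\nabla\phi\|_h$.

The integral of the second term is comparable to $\int k^2(1+h^2k^2)^{-1}|\hat{\mathbf E}|^2d\mathbf k$. It follows that $\|\mathbf E\|_h\le Ch^{-1}\|\mathbf E\|$ and that

$$\|\mathbf E(\cdot+\mathbf y)-\mathbf E\|\le C\max(|\mathbf y|,h)\,\|\mathbf E\|_h .$$

The layer $0<t<\delta$ can be cut into a bounded number of pieces, each carried out of $\Omega$ by a translation of length $C\delta$. Therefore

$$\int_{t<\delta}|\mathbf E|^2\le C\delta^2\|\mathbf E\|_h^2\quad(\delta\ge h),\qquad \|\mathbf E\|\le C\|\mathbf E\|_h.\tag{13}$$

These bounds give compactness. If $h\to0$ and $\|\phi\|_h\le1$, the Kolmogorov–Riesz criterion yields a subsequence with $\nabla\phi\to\nabla u$ in $L^2$. The limit lies in

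$$X=\{u\in H^2(\mathbb R^3):\nabla u=0\text{ outside }\Omega\}.$$

Problem (3), including the cavity conditions, is the problem $\int\Delta u\,\Delta v=\Lambda\int\nabla u\cdot\nabla v$ for all $v\in X$. Its spectrum is positive and discrete, and its eigenfunctions are smooth on $\overline\Omega$. It arises because, for smooth $v$ and $t>h$, Taylor expansion gives

$$h^{-2}\hat\epsilon(\omega)\nabla v=\beta\nabla(\Delta+\lambda)v+O(h^2).\tag{14}$$

Next split $\nabla\phi$ into its parts in $t>h$, in $|t|<h$ and in $t<-h$. Equation (9) applies to the first part, and $\hat\epsilon=1$ on the third. All remaining terms of $Q_0(\phi,\bar\phi)$ involve only the field in $|t|<2h$. Also, $|(Q_\lambda-Q_0)(\phi,\bar\phi)|\le C\|\nabla\phi\|^2$. Hence

$$\|\phi\|_h^2\le C\left(|Q_\lambda(\phi,\bar\phi)|+\|\nabla\phi\|^2+h^{-2}\int_{|t|<2h}|\nabla\phi|^2\right).\tag{15}$$

The main difficulty is the last term, which would allow modes concentrated at the surface. We remove it by a blow-up argument of the kind familiar in elliptic theory. This needs a uniqueness property of the half-space $z>0$.

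*Let $w=(1+|\mathbf r|)^{-3}$. If $\phi$ solves Eq. (8) for the flat surface at $\omega_p$ and*

$$\int w\,\rho_1[\nabla\phi]<\infty,\tag{16}$$

*then $\phi$ is constant.*

To prove this, note first that Eq. (16) allows at most polynomial growth of the local $H^1$ norms of $\phi$. For a parallel wavevector $\mathbf p\ne0$, Eq. (8) defines an operator from $H^1(\mathbb R)$ to $H^{-1}(\mathbb R)$. Deleting the part of $K_s$ with $\min(z,z')<1$ changes it by a compact operator and, by Eq. (9), makes it coercive. By (D) it is therefore invertible. Its inverse is smooth in $\mathbf p$. Invertibility also survives conjugation by $\exp(\eta\sqrt{1+z^2})$ for small $\eta$, since that is a small perturbation.

Now take a source $f_1(x,y)f_2(z)$ with $\hat f_1\in C_c^\infty(\mathbb R^2\setminus0)$ and $f_2\in C_c^\infty(\mathbb R)$. By the preceding remarks it produces a rapidly decreasing potential. Reciprocity then gives $\int\phi f_1f_2=0$. So the parallel Fourier transform of $\phi$ is supported at $\mathbf p=0$, and $\phi$ is a polynomial in $x,y$ with $z$-dependent coefficients.

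For $z<-1$, $\phi$ is harmonic, and hence a polynomial in $z$ as well. Since $w$ is not integrable over a half-space, Eq. (16) makes $\phi$ constant there. We take this constant to be zero. A coefficient $\gamma(z)$ of highest degree is obtained from $\phi$ by finite differences in $x$ and $y$. It therefore obeys Eqs. (8) and (16), so $T\gamma'=0$ and $\gamma'$ is a multiple of $\widetilde E$. But $\rho_1[\widetilde E\hat{\mathbf z}]$ tends to a positive constant in the bulk, which violates Eq. (16). Thus $\gamma=0$, and so $\phi=0$.

We can now exclude concentration at the surface.

*Suppose that $h\to0$, that $\|\phi\|_h\le1$, and that $|Q_\lambda(\phi,\psi)|\le\delta\|\psi\|_h$ for all $\psi\in V$, with $0<\delta\to0$. Then*

$$h^{-2}\int_{|t|<2h}|\nabla\phi|^2\to0.\tag{17}$$

Represent $Q_\lambda(\phi,\cdot)$ as the scalar product, for the norm (12), with a field $\mathbf G$ obeying $\|\mathbf G\|_h\le\delta$. Return to microscopic units and multiply the fields $\mathbf E=\nabla\phi$ and $\mathbf G$ by $h^{1/2}$. The density $\tau=\rho_1[\mathbf E]+\delta^{-2}\rho_1[\mathbf G]$ then has integral at most $2$. For a surface point $\mathbf s$, let $e(\mathbf s)$ be the integral of $|\mathbf E|^2$ over the ball of radius $3$ about $\mathbf s$.

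If Eq. (17) fails, then $\oint e\,dS\ge c$ along a subsequence. On the other hand, $\oint w(\mathbf r-\mathbf s)\,dS\le C$ for every $\mathbf r$, because the surface area within distance $R$ of $\mathbf r$ is at most $CR^2$. So there is a point $\mathbf s$ with

$$0<\int w(\mathbf r-\mathbf s)\,\tau(\mathbf r)\,d\mathbf r\le C\,e(\mathbf s).\tag{18}$$

Divide the fields by $e(\mathbf s)^{1/2}$ and use the tangent frame at $\mathbf s$. By Eq. (18), the source $\mathbf G$ tends to zero locally. The differences in Eq. (12) propagate the bound on $\mathbf E$ from the ball of radius $3$ to every fixed ball. A subsequence of $\mathbf E$ therefore converges weakly on bounded sets.

By (C), and because the kernels are locally Hilbert–Schmidt, $K\mathbf E$ converges strongly on bounded sets. The interior estimate for $\Delta\phi=-\nabla\cdot K\mathbf E+o(1)$ then makes $\mathbf E$ converge strongly too. The limit is a nonzero gradient field that solves the flat problem and obeys Eq. (16). We have shown this to be impossible, so Eq. (17) holds.

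We next construct approximate modes. Let $u$ solve Eq. (3). Extend the surface values of $\Delta u$ to a smooth function $f$ that is supported near $\partial\Omega$ and is constant along normals close to it. Write

$$\Psi(z)=\int_{-1}^z\widetilde E=1_{z>0}\left(\tfrac12z^2-d_bz+c_0\right)+\Theta(z),$$

where the constant $c_0$ is chosen so that $\Theta$ decays exponentially. With $t_+=\max(t,0)$, our trial potential is

$$U=u+f\left[h^2\Psi(t/h)-\tfrac12t_+^2\right].\tag{19}$$

Its gradient vanishes for $t<-h$ and equals $\nabla u+O(h)$ everywhere, so $\|U\|_h\le C$. Inside the body,

$$U=W+h^2f\,\Theta(t/h),\qquad W=u+hv+h^2c_0f,\qquad v=-d_b\,tf.$$

We claim that

$$h^{-2}\hat\epsilon(\omega)\nabla U=1_\Omega\left[\beta\nabla(\Delta+\lambda)W+O(h^2)\right]+O(e^{-\kappa|t|/h}).\tag{20}$$

The boundary conditions give $\nabla u=ft_+\nabla t+O(t^2)$. Within a distance $4h$ of a surface point $\mathbf s$ we therefore have, in the tangent frame,

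$$\nabla U=hf(\mathbf s)\widetilde E(z/h)\,\hat{\mathbf z}+O(h^2).$$

The flat operator at $\omega_p$ annihilates the first term, the parallel components vanishing by rotational symmetry. By (A) and (C), the true operator differs from it by $O(h)$. This proves Eq. (20) for $|t|\le2h$.

For $t>2h$ we apply Eq. (14) to $W$. In the $\Theta$ term we freeze $f$ and linearize $t$ over the range of the kernel. This changes its gradient by $O(h^2e^{-\kappa t/h})$. What remains is annihilated by the bulk operator at $\omega_p$, since both $\widetilde E$ and $z-d_b$ are. This completes the proof of Eq. (20).

The function $H=(\Delta+\Lambda)u$ is harmonic in $\Omega$ and has no net flux through any component of the surface. The exterior Neumann problem for $\Phi$ in (III) is therefore solvable, in the cavities as well, and

$$\int_\Omega\nabla H\cdot\nabla\psi=\oint\psi\,\partial_\nu H\,dS=-\int_{\Omega^c}\nabla\Phi\cdot\nabla\psi.\tag{21}$$

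The last expression is $O(h)\|\psi\|_h$. Summing Eq. (13) over layers of thickness $h$ gives $\int e^{-\kappa|t|/h}|\nabla\psi|\le Ch^{3/2}\|\psi\|_h$. Equation (20) thus yields

$$|Q_\lambda(U,\psi)|\le C\,(h+|\lambda-\Lambda|)\,\|\psi\|_h.\tag{22}$$

Between two trial potentials we can be more precise. Let $u_1,\dots,u_N$ be the eigenfunctions belonging to $\Lambda$. We have $|\nabla U_j|\le C(h+|t|)$ and $\nabla U_j=1_\Omega\nabla W_j+O(he^{-\kappa|t|/h})$. The surface layer therefore contributes only $O(h^2)$, and

$$Q_\lambda(U_i,U_j)=\beta\int_\Omega\nabla(\Delta+\lambda)W_i\cdot\nabla W_j+O(h^2).$$

By Eq. (21), $\nabla H_i$ is orthogonal to $\nabla u_j$ and to $\nabla v_j$. On the surface, $\nabla u_j=0$, $v_i=0$ and $\partial_\nu v_i=d_bf_i$. Green's identity and Eq. (3) then give

$$\int_\Omega\nabla(\Delta+\Lambda)v_i\cdot\nabla u_j=-\int_\Omega\Delta u_j\,(\Delta+\Lambda)v_i=-d_b\oint f_if_j\,dS.$$

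Consequently

$$Q_\lambda(U_i,U_j)=\beta\,(\lambda-\Lambda-hd_b\mu_i)\,\delta_{ij}+O(h^2+|\lambda-\Lambda|^2).\tag{23}$$

To pass to exact modes we use a Lyapunov–Schmidt reduction. Let $\Lambda$ now be any complex number, with $N=0$ if it is not an eigenvalue. Let $V_\perp$ consist of the $\phi\in V$ with $\int\nabla\phi\cdot\nabla u_i=0$ for all $i$. Then $V=V_\perp\oplus\mathrm{span}\{U_i\}$, with projections bounded uniformly in $h$. For small $h$ and $|\lambda-\Lambda|$,

$$\sup_{\psi\in V_\perp,\ \|\psi\|_h=1}|Q_\lambda(\phi,\psi)|\ge c\,\|\phi\|_h\qquad(\phi\in V_\perp).\tag{24}$$

If this were false, there would be a sequence with $h\to0$, $\lambda\to\Lambda$ and $\|\phi\|_h=1$ along which the supremum tends to zero. By Eq. (22), the supremum over all of $V$ also tends to zero, so Eq. (17) applies.

Along a subsequence, $\nabla\phi\to\nabla u$ in $L^2$ with $u\in X$. Test with smooth functions whose gradients have compact support in $\Omega$; these are dense in $X$. Equation (14) shows that $u$ solves the buckling problem at $\Lambda$. It is orthogonal to every $u_i$, so $u=0$. All three terms on the right of Eq. (15) now tend to zero, which contradicts $\|\phi\|_h=1$.

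Since $Q_\lambda$ is symmetric, Eq. (24) makes it invertible on $V_\perp$. There is thus a unique $\chi_i\in V_\perp$, analytic in $\lambda$, such that $Q_\lambda(U_i+\chi_i,\cdot)$ vanishes on $V_\perp$. By Eq. (22), $\|\chi_i\|_h\le C(h+|\lambda-\Lambda|)$. The modes are exactly the combinations of the $U_i+\chi_i$ whose coefficients form a null vector of

$$\mathcal M_{ij}=Q_\lambda(U_i+\chi_i,U_j)=\beta\,(\lambda-\Lambda-hd_b\mu_i)\,\delta_{ij}+O(h^2+|\lambda-\Lambda|^2).\tag{25}$$

Here we used Eqs. (22) and (23). The multiplicity of a mode is the order of the zero of $\det\mathcal M$.

In a small fixed disc about $\Lambda$, this matrix can be singular only if

$$\min_i|\lambda-\Lambda-hd_b\mu_i|\le C(h^2+|\lambda-\Lambda|^2).$$

This forces $\lambda-\Lambda=O(h)$, and then $\lambda=\Lambda+hd_b\mu_i+O(h^2)$ for some $i$. The same holds when the remainder in Eq. (25) is multiplied by any number in $[0,1]$. By the argument principle there is exactly one zero for each $i$. For $N=0$ the disc contains no mode. Finitely many such discs cover $|\lambda|\le M$, and (I) is proved.

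We come now to the film, for which we return to microscopic units. The potential is $\phi(z)e^{ipx}$, and we put $\mathbf D=\hat\epsilon\,(ip\phi,0,\phi')$. For $z<-1$ we have $\phi\propto e^{pz}$. Equation (8) can therefore be integrated once:

$$\mathcal T\phi\equiv D_z(z)+ip\int_{-1}^zD_x\,dz'-p\,\phi(-1)=0.\tag{26}$$

For a half-space, $\mathcal T$ maps $Y=e^{\kappa z}H^1(-1,\infty)$ to $e^{\kappa z}L^2(-1,\infty)$ and is analytic in $(p,q^2)$. At $p=q=0$ it is $\phi\mapsto T\phi'$, which is onto, with kernel spanned by $1$ and $\Psi$. Every small analytic perturbation of it therefore has a two-dimensional kernel with an analytic basis.

The bulk operator $\mathcal L$ has the symbol $(\xi^2+p^2)\,\epsilon_L(\sqrt{\xi^2+p^2},\omega)$. For small $p$ and $q$, its only zeros in $|\mathrm{Im}\,\xi|\le\kappa$ are $\pm ip$ and $\pm k$. They generate the four-dimensional space $\mathcal N$ of solutions of $\Delta(\Delta+q^2)b=0$, where now $\Delta=\partial_z^2-p^2$.

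Let $G_\pm$ be the inverses of $\mathcal L$ with values in $e^{\pm\kappa z}H^1(\mathbb R)$. Let $\eta(z)$ be a smooth step that rises from $0$ at $z=2$ to $1$ at $z=3$. For any $\phi$ define

$$s=[\mathcal L,\eta]\phi,\qquad r=G_-s,\qquad b=(G_+-G_-)s.$$

The source $s$ is supported in $[1,4]$, and $b\in\mathcal N$ by the residue theorem. If $\phi\in Y$ solves the bulk equation for $z>1$, then $\eta\phi=G_+s$, so $\phi=b+r$ for $z>3$. This splitting into an element of $\mathcal N$ and a tail decaying as $e^{-\kappa z}$ is unique.

Cutting off a film mode of parity $\pm$ at both faces gives, in the same way, $\phi=b+r\pm\check r$ for $3<z<L-3$. Here $\check r(z)=r(L-z)$, and $b$ has parity $\pm$. The function $\psi=\phi\mp\check r$, continued as $b+r$ to all $z>3$, lies in $Y$ and obeys

$$(\mathcal T\pm\mathcal S)\psi=0.$$

Here $\mathcal S\psi$ is defined from the tail $r$ of $\psi$: it equals $\mathcal T\check r$ for $z<2$ and is continued as a constant. The operator $\mathcal S$ is analytic in $(p,q^2)$ and has norm $O(e^{-\kappa L})$.

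Conversely, suppose that $\psi\ne0$ solves this equation and that its $b$ has parity $\pm$. Then $\psi\pm\check r$ solves Eq. (26) in the left half of the film and has that parity in the interior, so it extends by reflection to a mode. The mode is nonzero because $\check r$ is exponentially small near $z=0$.

It remains to find which $b$ occur. Put $H=(\Delta+q^2)b$, and use the values of $b,\ b',\ \Delta b,\ H'$ at the complex point $z=d_b$ as coordinates on $\mathcal N$. The solutions $1$ and $\Psi$ have $b'=H'=0$ there, and independent values of $(b,\Delta b)$. The kernel of $\mathcal T\pm\mathcal S$ is thus described by

$$b'=A_1b+A_2\Delta b,\qquad H'=A_3b+A_4\Delta b,\tag{27}$$

with analytic coefficients $A_j=O(|p|+|q|^2+e^{-\kappa L})$.

Only the harmonic part $H/q^2$ of $b$ carries a displacement field. So $b$ contributes $[\epsilon(\omega)/q^2]H'$ to $D_z$, and this becomes $\beta H'$ at $q=0$. At $p=0$, the $D_z$ of a tail is both constant and decaying, hence zero. The equation then requires $H'=0$, and it is solved by constants. Therefore $A_1$, $A_3$ and $A_4$ are divisible by $p$.

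Now set $q=0$ and omit $\mathcal S$. The solution with $(b,\Delta b)=(1,0)$ is $1+O(p)$, so $\mathbf D=O(p)$. Equation (26) then gives $\partial_pD_z=1$ at $p=0$, for every $z$. Letting $z\to\infty$, and restoring $q$ and $\mathcal S$, we find

$$A_3=p\left[\beta^{-1}+O(|p|+|q|^2+e^{-\kappa L})\right].$$

We solve the second of Eqs. (27) for $b$ and insert the result in the first. With lengths in units of $L$ and $P=pL$, the conditions become

$$\begin{aligned}b'&=O(h^2)\,H'+O(h^2)\,\Delta b,\\ Pb-\beta h^2H'&=O(h^3P+h^4)\,H'+O(h^2P)\,\Delta b.\end{aligned}\tag{28}$$

For even $b$ we have $H'=O(P^2)H$. After division by $P$, the second condition is then $b=O(h^2)$.

With $\zeta=z-L/2$, the even and odd parts of $\mathcal N$ have the bases

$$\cosh p\zeta,\quad\frac{\cosh p\zeta-\cos k\zeta}{q^2};\qquad\quad\frac{\sinh p\zeta}{p},\quad\frac1{q^2}\left(\frac{\sinh p\zeta}{p}-\frac{\sin k\zeta}{k}\right).$$

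These stay regular and independent when $p$ or $q$ vanishes. The two $2\times2$ determinants of the conditions (28), evaluated at $\zeta=-a$, are Eqs. (5) and (6). This proves (II).

As $p\to0$, Eqs. (5) and (6) give Eq. (2) with $n$ even and odd, respectively. The two families behave quite differently at finite $p$. Expanding Eq. (5) for small $pL$ gives

$$q^2=(n\pi/\overline L)^2-p^2+O(p^4L^2+L^{-4})\qquad(n\text{ even}).\tag{29}$$

These branches disperse with *minus* the bulk coefficient. For $pL\ll1$, Eq. (6) reduces to

$$\frac{\tan ka}{ka}=1+\frac{\beta k^2}{pa}.\tag{30}$$

The odd-$n$ values in Eq. (2) therefore hold only for $p\ll|\beta|/L^3$. For $|\beta|/L^3\ll p\ll1/L$, the values $k\overline L=\pi,3\pi,5\pi,\dots$ give way to the nonzero roots of $\tan ka=ka$, which are $k\overline L\approx2.86\pi,\ 4.92\pi,\dots$. With $d_b=0$, Eqs. (5) and (6) have the form of the hard-wall hydrodynamic relations [3] near $\omega_p$. What (II) adds is that they hold for every surface obeying (A)–(D), once $L$ is replaced by $\overline L$.

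The assumptions are met by a large explicit class of kernels. Take any bulk kernel obeying (A) and (B), and put

$$K=m(t(\mathbf r))\,K_b(\mathbf r-\mathbf r')\,m(t(\mathbf r')),$$

where $m$ is real and Lipschitz, with $m=0$ for $t\le-1$ and $m=1$ for $t\ge0$. One admissible $K_b$ is the scalar kernel with transform $(\omega_p/\omega)^2[-g+\gamma_0g(1-g)]$. Here $\mathrm{Im}\,\gamma_0>0$, and $g(k)>0$ is the transform of a smooth radial probability density supported in $r<1/2$. This choice realizes any $\beta$ in the lower half-plane.

Conditions (A)–(C) are immediate. To check (D) for $p\ne0$, note that $\mathrm{Im}\int\bar{\mathbf E}\cdot\hat\epsilon\mathbf E=0$ forces $m\mathbf E=0$ by (B), and then $\mathbf E=0$. For $p=0$, a bounded solution tends exponentially to a constant. Cutting it off smoothly on a scale $R$ gives a field $E_R$ with $\int\bar E_RTE_R=O(1/R)$, while $(mE_R)'\to(mE)'$ in $L^2$. The imaginary part forces $(mE)'=0$, so again $E=0$.

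Equation (4) has a simple meaning. By Hadamard's formula for the buckling problem [12], $d\,\mu_n$ is the first-order change of $\Lambda_n$ when the surface moves inward by $d$. The plasmon thus sees a surface displaced by the complex distance $d_b$.

The size of this correction can be bounded for all modes at once by Rellich's method [13]. Multiply $(\Delta+\Lambda)\nabla u=\nabla H$ by $(\mathbf r\cdot\nabla)\nabla u=\nabla(\mathbf r\cdot\nabla u-u)$ and integrate over $\Omega$. The right side gives zero by Eq. (21). Integration by parts on the left gives

$$\oint(\mathbf r\cdot\nu)(\Delta u_n)^2\,dS=2\Lambda_n.\tag{31}$$

Let $r_+$ and $r_-$ be the largest and smallest values of $\mathbf r\cdot\nu$. Then $\mu_n\ge2\Lambda_n/r_+$, so no mode of any body escapes the surface term. If $r_->0$, as it is for a convex body containing the origin, then also $\mu_n\le2\Lambda_n/r_-$.

For a sphere of radius $R$, the eigenfunctions are proportional to $[j_l(\sqrt\Lambda\,r)-j_l(\sqrt\Lambda R)(r/R)^l]\,Y_{lm}$, with $j_{l+1}(\sqrt\Lambda R)=0$. Equation (31) gives $\mu=2\Lambda/R$, and Eq. (4) becomes

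$$j_{l+1}\big(q(R-d_b)\big)=O(R^{-2}).\tag{32}$$

At $d_b=0$ this agrees with the large-$R$ limit of the known hydrodynamic condition [1,4].

Finally we consider excitation by a uniform field $\mathbf E_0e^{-i\omega t}$, again in units of $L$. For simple $\Lambda_n$ the mode is $\phi_n=U+\chi$ with $\|\chi\|_h=O(h)$. Hence $h^{-2}\nabla\chi$ is bounded in $L^2(\Omega^c)$.

Fix $\psi\in C_c^\infty(\mathbb R^3)$. By Eqs. (20) and (21), $Q_\lambda(U,\psi)\to-\beta\int_{\Omega^c}\nabla\Phi_n\cdot\nabla\psi$. The field $\hat\epsilon\nabla\psi$ equals $\nabla\psi$ for $t<-h$, is bounded for $|t|<h$, and is $O(h^2)$ for $t>h$. Equation (13) therefore gives

$$Q_\lambda(\chi,\psi)=h^{-2}\int_{\Omega^c}\nabla\chi\cdot\nabla\psi+O(h^{1/2}).$$

Since $Q_\lambda(\phi_n,\psi)=0$, it follows that $h^{-2}\nabla\chi\to\beta\nabla\Phi_n$ weakly outside the body. These fields are harmonic for $t<-h$, so the convergence is locally uniform. The dipole moment of the mode is thus $\mathbf P_n=h^2\beta\,\mathbf m_n+o(h^2)$.

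The induced potential obeys $Q_\lambda(\phi,\psi)=-4\pi h^{-2}\,\mathbf E_0\cdot\mathbf P[\psi]$, where $\mathbf P[\psi]=-(4\pi)^{-1}\int K\nabla\psi$ and $\mathbf P[\phi_n]=\mathbf P_n$. We solve this by the reduction that led to Eq. (25). By Cauchy's estimate, $\mathcal M'(\lambda_n)=\beta+O(h)$. The polarizability along $\mathbf e$ then has the pole term

$$[1+O(h)]\,\frac{4\pi\omega_p^2\,(\mathbf P_n\cdot\mathbf e)^2}{\omega_n^2-\omega^2}\equiv\frac{|\Omega|\,\omega_p^2}{4\pi}\,\frac{F_n}{\omega_n^2-\omega^2}.\tag{33}$$

This defines the (complex) oscillator strength $F_n$ and proves (III).

Our results hold for a fixed number of modes as $L\to\infty$, and for a conductivity of finite range, which is our form of the short-range hypothesis of Ref. [2]. They do not cover power-law tails of the conductivity, sharp edges or retardation.
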